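# A short proof that a Diophantine elliptic equilibrium is accumulated by KAM tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliasson, Fayad and Krikorian proved that a Diophantine elliptic equilibrium of an analytic Hamiltonian is accumulated by complex analytic KAM tori. We give a short self-contained proof that uses no Birkhoff normal form, no transversality and no measure estimate. We look only for tori whose frequency is proportional to that of the equilibrium. One Newton iteration reduces this problem to $d$ holomorphic equations in $d+1$ unknowns. The same iteration also gives short proofs of their two finer theorems, on degenerate and on non-degenerate normal forms.

## 1. Introduction

On $\mathbb R^{2d}$ put $z_j=(x_j-iy_j)/\sqrt2$, $w_j=(x_j+iy_j)/\sqrt2$ and $I_j=z_jw_j=(x_j^2+y_j^2)/2$. Hamilton's equations read $\dot f=\{f,H\}$, where
$$\{f,g\}=i\sum_j(\partial_{z_j}f\,\partial_{w_j}g-\partial_{w_j}f\,\partial_{z_j}g).$$
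We consider a real analytic germ
$$H=\alpha\cdot I+O(|(z,w)|^3),\qquad \alpha\in\mathbb R^d .$$
A vector $\omega\in\mathbb R^d$ is *Diophantine* if it lies in $DC(\kappa,\tau)$ for some $\kappa,\tau>0$, that is, if $|k\cdot\omega|\ge\kappa|k|^{-\tau}$ for all $k\in\mathbb Z^d\setminus\{0\}$.

A *real KAM torus* is the image of a real analytic Lagrangian embedding of $\mathbb T^d$ that sends a constant Diophantine vector field to the vector field of $H$. A *complex KAM torus* is defined likewise, by a holomorphic embedding of a complex neighbourhood of $\mathbb T^d$ into $\mathbb C^{2d}$.

As in [1], the tori are images of the fibres $\{I=c\}$, $c\in\mathbb C^d$. We say that $K(\{I=c\})$ is *invariant with frequency $\omega$* if it is Lagrangian and, along the fibre, the holomorphic embedding $K$ sends the vector field of $\omega\cdot I$ to that of the Hamiltonian. Only the part of the fibre in the domain of $K$ is meant. If $\omega$ is Diophantine and $c\ne0$ is small, this gives the complex KAM torus
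$$\phi\longmapsto K\big((re^{i\phi_j})_j,\ (c_jr^{-1}e^{-i\phi_j})_j\big),\qquad |\operatorname{Im}\phi_j|<1,\quad r=|c|^{1/2}. \tag{1}$$
Here, as in [1], some $c_j$ may vanish. The fibre is then the closure of several copies of $(\mathbb C^*)^d$.

The main theorem of [1] is the first sentence of the following statement.

**Theorem 1.** *If $\alpha$ is Diophantine, the origin is accumulated by infinitely many complex KAM tori. More precisely, there are a germ of biholomorphism $K$ of $(\mathbb C^{2d},0)$, distinct points $c^{(n)}\to0$ and real numbers $\lambda_n\to1$ such that $K(\{I=c^{(n)}\})$ is invariant with frequency $\lambda_n\alpha$.*

In [1] the main theorem is deduced from an alternative (Theorems 1.2 and 1.4 there). We do not need it for Theorem 1, but we prove it too. For rationally independent $\alpha$, let $N(I)$ be the formal Birkhoff normal form of $H$, and let
$$V=\{v\in\mathbb R^d: v\cdot\nabla N\equiv0\},\qquad V_{\mathbb C}=V+iV .$$

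**Theorem 2.**

*(a) If $\alpha$ is Diophantine, then $K(\{I=c\})$ is invariant with frequency $\alpha$ for every small $c\in V_{\mathbb C}$. These sets foliate an analytic subvariety through $0$ of complex dimension $d+\dim V$.*

*(b) If $\alpha$ is rationally independent and $V=0$, then the real KAM tori have Lebesgue density one at $0$.*

### Previous work

The proof in [1] has four parts:

- a uniqueness theory for formal normal forms with parameters;
- a counterterm theorem, smooth in the frequency, with remainders that are flat on a Diophantine set;
- transversality and measure estimates when $V=0$;
- a separate argument when $V\neq0$.

It refers to [2] for the convergence of the iteration and for several estimates.

Counterterms go back to Moser [3] and Herman (see [4]). Bourgain [5] and Biasco, Massetti and Procesi [6] developed the method in Cartesian variables, in infinite dimension. The bounded projections and the bracket rule (4) below appear in [6], and our iteration is a streamlined finite-dimensional form of that scheme.

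Stolovitch [7] constructed complex invariant varieties under a non-degeneracy hypothesis. The idea of studying the set where the frequencies stay proportional to $\alpha$ is Bruno's; see [8], and [9] for logarithmic vector fields. Holomorphic dependence along the line $\mathbb C\alpha$ also appears in [1], where it serves to recover a theorem of Rüssmann.

The preprint [10] announces, by a much longer argument, Herman's conjecture that real tori have density one even when $V\ne0$. We neither use nor claim that result.

### What is new

The contribution is the proof.

1. Theorem 1 follows from a counterterm theorem along the single line $\mathbb C\alpha$ and the open mapping theorem. Three of the four parts above disappear, and so do the cut-offs and flat remainders in the remaining one. The whole proof is in Sections 2 and 3. It does not use the reality of $H$, and it prescribes the direction of the frequencies, which [1] does not do when $V=0$.

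2. The iteration is written with coefficients in a Banach algebra, a device used for invariant curves in [11]. Bounded holomorphic functions give Theorems 1 and 2(a). A quotient of $C^p$ gives Theorem 2(b), with no further KAM estimate and no Whitney extension theorem.

No KAM or small-divisor theorem is quoted. Beyond elementary analysis, Theorem 1 uses only the following fact [12, Ch. 5, §2].

**Open mapping theorem.** *A holomorphic germ $(\mathbb C^d,0)\to(\mathbb C^d,0)$ with an isolated zero maps every neighbourhood of $0$ onto a neighbourhood of $0$.*

## 2. The counterterm theorem

Let $\mathcal A$ be a Banach algebra of complex functions on a parameter set $\Pi$, with $\|1\|=1$. Fix $c,\omega\in\mathcal A^d$ and constants $E,\nu>0$, $\Gamma\ge1$ such that
$$\|c_j\|\le2,\qquad\|\omega_j\|\le E,\qquad\|(k\cdot\omega)^{-1}\|\le\Gamma|k|^\nu\quad(k\in\mathbb Z^d\setminus\{0\}). \tag{2}$$
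In this section, the constants $C$ and the meaning of "small" depend only on $d,\nu,E$.

For $2\le\rho\le4$, let $\mathcal F_\rho$ be the Banach algebra of series $f=\sum f_{ab}z^aw^b$ with $f_{ab}\in\mathcal A$ and
$$|f|_\rho=\sum\|f_{ab}\|\rho^{|a|+|b|}<\infty .$$
At each parameter, $f$ is holomorphic on the polydisc $D_\rho\subset\mathbb C^{2d}$ of radius $\rho$.

### 2.1. Projections

For $k\in\mathbb Z^d$ put $\zeta^k=z^{k^+}w^{k^-}$, where $k_j^\pm=\max(\pm k_j,0)$. Every series is uniquely of the form $f=\sum_k\zeta^kf_k(I)$. With $u=I-c$, define
$$T_0f=\sum_{k\ne0}\zeta^kf_k(c),\qquad T_1f=\sum_k\zeta^k\,\nabla f_k(c)\cdot u,\qquad T=T_0+T_1,$$
$$Mf=f_0(I),\qquad Lf=\sum_{k\ne0}\frac{\zeta^kf_k(I)}{i\,k\cdot\omega}.$$
These operators are $\mathcal A$-linear and commute with one another and with $\{\omega\cdot I,\cdot\}$. The operators $T_0,T_1$ are projections, $T_0T_1=MT_0=0$, and
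$$\{\omega\cdot I,Lf\}=Mf-f. \tag{3}$$

Both $T_0$ and $T_1$ have norm at most $2$ on $\mathcal F_\rho$. It suffices to check this on monomials, using $\|c_j\|\le\rho^2/2$. For $T_0$ it is clear. If $I^n$ has degree $s$ in $I$, then $|T_1I^n|_\rho\le s(\rho^2/2)^{s-1}\,2\rho^2\le2\rho^{2s}$.

The main algebraic fact is that, for $Q,f\in\mathcal F_\rho$ with $\rho>2$,
$$TQ=0\quad\Longrightarrow\quad T_0\{Q,f\}=0\ \text{ and }\ T\{Q,f\}=T\{Q,T_0f\}. \tag{4}$$
By continuity we may assume that $Q$ and $f$ are polynomials: approximate $Q$ by applying $1-T$ to its truncations. Let $J$ be the ideal generated by $u_1,\dots,u_d$. Among polynomials, Taylor's formula gives $\ker T_0=\mathcal A+J$ and $\ker T=\mathcal A+J^2$. Leibniz's rule and $\{u_i,u_j\}=0$ give $\{J^2,f\}\subset J$ and $\{J^2,J\}\subset J^2$. This proves (4).

The same approximation shows that if $TQ=0$, then $dQ=0$ at every point of $\{I=c\}\cap D_\rho$.

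### 2.2. Estimates

Let $2\le\rho-\sigma<\rho\le4$, and let $\partial$ be any $\partial_{z_j}$ or $\partial_{w_j}$. The inequalities $n\sigma(\rho-\sigma)^{n-1}\le\rho^n$ and $n^\nu(1-\sigma/4)^n\le C\sigma^{-\nu}$ give
$$|\partial f|_{\rho-\sigma}\le\sigma^{-1}|f|_\rho,\qquad|Lf|_{\rho-\sigma}\le C\Gamma\sigma^{-\nu}|f|_\rho. \tag{5}$$

Write $X_\chi=\{\cdot,\chi\}$. Bound the derivatives of $\chi$ at radius $\rho-\sigma/2$, and divide the remaining $\sigma/2$ into $n$ equal steps. This gives
$$|X_\chi^nf|_{\rho-\sigma}\le(8dn\sigma^{-2}|\chi|_\rho)^n|f|_\rho .$$
Suppose that $8de\sigma^{-2}|\chi|_\rho\le\theta\le1/2$. Since $n^n\le e^nn!$, we obtain, as operators $\mathcal F_\rho\to\mathcal F_{\rho-\sigma}$,
$$\|e^{X_\chi}-1\|\le2\theta,\qquad\|e^{X_\chi}-1-X_\chi\|\le2\theta^2. \tag{6}$$
The operator $e^{X_\chi}$ preserves products and brackets, because $X_\chi$ is a derivation of both.

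### 2.3. The iteration

**Proposition 3.** *Let $|F|_4\le E$ and $\varepsilon=|T(F-\omega\cdot I)|_4$. If $\Gamma^6\varepsilon$ is small enough, there are $\Lambda\in\mathcal A^d$ and $\Phi\in\mathcal F_3^{2d}$ such that*
$$T\big((F+\Lambda\cdot I)\circ\Phi-\omega\cdot I\big)=0,\qquad\|\Lambda\|+|\Phi-\mathrm{id}|_3\le C\Gamma^3\varepsilon. \tag{7}$$
*At each parameter, $\Phi$ is a symplectic embedding of $D_2$, and $\Phi(\{I=c\})$ is invariant with frequency $\omega$ for the Hamiltonian $F+\Lambda\cdot I$.*

*At a parameter where $c,\omega$ are real and $F$ is real on $\mathbb R^{2d}=\{w=\bar z\}$, the vector $\Lambda$ is real and $\Phi$ preserves $\mathbb R^{2d}$.*

**Proof.** Let $\rho_n=3+2^{-n}$ and $\sigma_n=2^{-n-1}$. Starting from $U_0=1$ and $\Lambda_0=0$, we construct $\mathcal A$-linear operators $U_n:\mathcal F_4\to\mathcal F_{\rho_n}$ and vectors $\Lambda_n\in\mathcal A^d$ with
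$$\|U_n-1\|+\|\Lambda_n\|\le\delta/\Gamma. \tag{8}$$
The constant $\delta\le1$ is fixed below. Suppose step $n$ has been reached, and write $\rho=\rho_n$, $\sigma=\sigma_n$. Split
$$G_n:=U_n(F+\Lambda_n\cdot I)=G^\circ+R,\qquad R=T(G_n-\omega\cdot I),\qquad G^\circ=\omega\cdot I+Q .$$
Then $TQ=0$, and $|G^\circ|_\rho+|Q|_\rho\le C$ by (8). Put $\varepsilon_n=|R|_\rho$.

*The linear equation.* For $f\in\mathcal F_\rho$ set
$$\hat f=T\big(f+\{Q,LT_0f\}\big).$$
By (4), $T_0\hat f=T_0f$, and hence $T\{Q,L\hat f\}=T\{Q,LT_0f\}=\hat f-Tf$. Together with (3), this gives
$$T\big(f+\{G^\circ,L\hat f\}\big)=M\hat f=\ell(f)\cdot u, \tag{9}$$
where $\ell_j(f)\in\mathcal A$ is the coefficient of $z_jw_j$ in $\hat f$. By (5),
$$|\hat f|_{\rho-s}\le C\Gamma s^{-\nu-2}|f|_\rho\qquad(0<s\le1).$$
Taking $s=1$ gives $\|\ell(f)\|\le C\Gamma|f|_\rho$.

*The counterterm.* For $\mu\in\mathcal A^d$ we have $\ell(\mu\cdot I)=\mu$. So the linear map $\mu\mapsto\ell(U_n(\mu\cdot I))$ is within $C\delta$ of the identity. Fix $\delta$ so that $C\delta\le1/2$. A Neumann series then gives $\mu$ such that $S=R+U_n(\mu\cdot I)$ satisfies
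$$\ell(S)=0,\qquad\|\mu\|+|S|_\rho\le C\Gamma\varepsilon_n .$$
Define
$$\chi_n=L\hat S,\qquad X=X_{\chi_n},\qquad U_{n+1}=e^XU_n,\qquad\Lambda_{n+1}=\Lambda_n+\mu .$$

*The new error.* We have $|\chi_n|_{\rho-\sigma/2}\le C\Gamma^3\sigma^{-2\nu-2}\varepsilon_n$. Put
$$\theta_n=C_1\Gamma^3\sigma_n^{-2\nu-4}\varepsilon_n,$$
with $C_1$ a large constant. Then $\|\mu\|+|S|_\rho\le\theta_n$. If $\theta_n\le1/2$, then (6) holds from $\mathcal F_{\rho_n}$ to $\mathcal F_{\rho_{n+1}}$ with $\theta=\theta_n$. Now
$$G_{n+1}=e^X(G^\circ+S)=G^\circ+(S+XG^\circ)+(e^X-1-X)G^\circ+(e^X-1)S .$$
The operator $T$ kills $G^\circ-\omega\cdot I$, and by (9) it kills $S+XG^\circ$. Hence $\varepsilon_{n+1}\le C\theta_n^2$, so
$$\theta_{n+1}\le C_2\Gamma^3\gamma^n\theta_n^2,\qquad\gamma=2^{2\nu+4}.$$
Also $\|U_{n+1}-U_n\|+\|\Lambda_{n+1}-\Lambda_n\|\le5\theta_n$.

*Convergence.* We have $\theta_0=C\Gamma^3\varepsilon$. If $\Gamma^6\varepsilon$ is small, then $C_2\Gamma^3\theta_0\le1/\gamma$ and $10\theta_0\le\delta/\Gamma$. By induction,
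$$\theta_n\le\gamma^{-n}\theta_0,\qquad\|U_n-1\|+\|\Lambda_n\|\le5\sum_{m<n}\theta_m\le10\theta_0 .$$
So (8) persists and $\varepsilon_n\to0$. Moreover $\Lambda_n\to\Lambda$, and $U_n\to U$ in norm as operators $\mathcal F_4\to\mathcal F_3$.

Put $\Phi=(Uz,Uw)$, so that $|\Phi-\mathrm{id}|_3\le C\theta_0$. Then $\Phi$ maps $D_3$ into $D_4$, and it is injective on $D_2$ by (5). Since $U$ is a continuous algebra homomorphism, $Uf=f\circ\Phi$, and (7) follows. Since $U$ preserves the brackets of the coordinates, $\Phi$ is symplectic. By (7) and the last sentence of §2.1, the Hamiltonians $(F+\Lambda\cdot I)\circ\Phi$ and $\omega\cdot I$ have the same vector field on the Lagrangian fibre $\{I=c\}$.

Finally, every operation above acts parameter by parameter. Where $c,\omega$ are real, the bracket and $T_0,T_1,M,L$ preserve functions that are real on $\mathbb R^{2d}$. If $F$ is real there too, then so are all the $\mu$ and $\chi_n$. ∎

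## 3. Proof of Theorem 1

Let $\alpha\in DC(\kappa,\tau)$. A dilation conjugates the flow of $H$ to that of
$$H_\eta(z,w)=\eta^{-1}H(\sqrt\eta\,z,\sqrt\eta\,w).$$
We may therefore assume that $H=\alpha\cdot I+P$ with $|P|_4$ as small as we wish.

Let $\mathcal A$ be the algebra of bounded holomorphic functions on
$$\Pi=\{(c,\lambda)\in\mathbb C^d\times\mathbb C:\ |c_j|<1,\ |\lambda-1|<1/2\},$$
and let $\omega=\lambda\alpha$. Then (2) holds with $\nu=\tau$ and $\Gamma=\max(1,2/\kappa)$. Apply Proposition 3 to $F=\omega\cdot I+P$. We obtain $\Lambda(c,\lambda)$ and $\Phi_{c,\lambda}$, holomorphic in $(c,\lambda)$, and
$$F+\Lambda\cdot I=H+g\cdot I,\qquad g(c,\lambda)=(\lambda-1)\alpha+\Lambda(c,\lambda).$$
Thus every zero of $g$ gives a set $\Phi_{c,\lambda}(\{I=c\})$ that is invariant for $H$ with frequency $\lambda\alpha$.

**The point $(0,1)$ is a zero of $g$.** Give $z,w$ weight $1$, $c$ weight $2$ and $\lambda$ weight $0$. Write $O_m$ for series whose terms all have weight at least $m$. The operators $T_0,T_1,M,L$ preserve weights, and $\{O_m,O_{m'}\}\subset O_{m+m'-2}$.

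We claim that $\Lambda_n\in O_1$ and $\chi_n\in O_3$ for all $n$. Suppose this holds for $\Lambda_n$ and $\chi_0,\dots,\chi_{n-1}$. Then $G_n\in\omega\cdot I+O_3$, so $Q,R\in O_3$. Hence $\ell(R)$ vanishes at $c=0$, and so does $\mu$. It follows that $\Lambda_{n+1}\in O_1$ and $S,\chi_n\in O_3$, which proves the claim. In the limit,
$$\Lambda(0,\lambda)=0,\qquad\Phi-\mathrm{id}\in O_2. \tag{10}$$

**There are other zeros nearby with $\lambda$ real.** By (10), $g(0,\lambda)=(\lambda-1)\alpha$. Since $\alpha_d\ne0$, the last equation $g_d(c,\lambda)=0$ has a unique holomorphic solution $\lambda(c)$ with $\lambda(0)=1$. Define $\psi:(\mathbb C^d,0)\to(\mathbb C^d,0)$ by
$$\psi(c)=\big(g_1(c,\lambda(c)),\dots,g_{d-1}(c,\lambda(c)),\ \lambda(c)-1\big).$$
Every neighbourhood of $0$ contains a point $c\ne0$ with $\psi(c)=(0,\dots,0,t)$ and $t$ real. Indeed, if $0$ is not an isolated zero of $\psi$, take $t=0$. If it is isolated, every small $t>0$ is attained, by the open mapping theorem.

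We obtain distinct nonzero points $c^{(n)}\to0$ and real numbers $\lambda_n=\lambda(c^{(n)})\to1$ with $g(c^{(n)},\lambda_n)=0$. The vectors $\lambda_n\alpha$ are Diophantine.

**The tori are disjoint.** Set
$$K(z,w)=\Phi_{c,\lambda(c)}(z,w)\big|_{c=I(z,w)} .$$
By (10), $K$ is tangent to the identity at $0$, so it is a local biholomorphism. On the fibre $\{I=c\}$ it agrees with $\Phi_{c,\lambda(c)}$. Hence, for large $n$, the sets $K(\{I=c^{(n)}\})$ are pairwise disjoint and invariant with frequencies $\lambda_n\alpha$. The corresponding tori (1) lie within $O(|c^{(n)}|^{1/2})$ of the origin. ∎

## 4. Proof of Theorem 2(a)

We keep the notation of Section 3. The rescaling made there does not change $V$.

**Lemma 4.** *Let $Z\subset\mathbb C^d$ be a linear subspace on which $\nabla N(c)=\hat\lambda(c)\alpha$ for some formal scalar series $\hat\lambda$. Then, on $Z$, the Taylor series of $\lambda(c)$ is $\hat\lambda(c)$, and $g(c,\lambda(c))=0$.*

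**Proof.** Pass to Taylor series, restrict $c$ to $Z$ and substitute $\lambda=\hat\lambda(c)$. Everything becomes a formal series in $(z,w,c)$, with $\omega=\nabla N(c)$ and $g\in O_1$. It suffices to show that $g=0$, because the formal solution of $g_d=0$ with constant term $1$ is unique.

We first recall Birkhoff's construction. By the Campbell–Hausdorff formula, the operators $e^{X_\chi}$ with $\chi\in O_3$ form a group $\mathcal G$. Let $G\in\omega\cdot I+O_3$ with $G-MG\in O_m$, $m\ge3$. By (3), the step $G\mapsto e^{X_{LG}}G$ produces $MG+O_{m+1}$. Iterating it gives a series $\mathcal B(G)=MG+O_{m+1}$ in $(I,c)$ alone, lying in the $\mathcal G$-orbit of $G$.

The orbit contains only one such series. Indeed, if $\chi=M\chi$, then $e^{X_\chi}$ fixes $\mathcal B(G)$. Otherwise the lowest-weight part $\chi'$ of $\chi-M\chi$ creates the uncancelled term $\{\alpha\cdot I,\chi'\}$, which is not a function of $(I,c)$. So $\mathcal B$ is $\mathcal G$-invariant, and $\mathcal B(H)=N(I)$.

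Since $U_n\in\mathcal G$, we have $\mathcal B(G_n)=\mathcal B(F+\Lambda_n\cdot I)$. Each coefficient of $\mathcal B(G)$ is a polynomial in finitely many coefficients of $G$. So, with $G_\infty=\lim G_n$,
$$B:=\mathcal B(G_\infty)=\mathcal B(H+g\cdot I).$$
We compute $\nabla_IB$ at $I=c$ from each side.

By (7), $G_\infty\in\omega\cdot I+\ker T$. The space $\ker T$ is stable under $L$ and $\{\omega\cdot I,\cdot\}$, and by (4) it is closed under brackets. Birkhoff's steps therefore stay in $\omega\cdot I+\ker T$. Thus $\nabla_IB|_{I=c}=\omega$.

On the other side, suppose $g\in O_m$ with $m\ge1$. An element of $\mathcal G$ that normalises $H$ sends $H+g\cdot I$ to $N(I)+g\cdot I+O_{m+3}$. So $B$ has this form too, and
$$\omega=\nabla_IB|_{I=c}=\nabla N(c)+g+O_{m+1}.$$
Hence $g\in O_{m+1}$. By induction, $g=0$. ∎

For $v\in V$ we have $\partial_v\nabla N=0$, so $\nabla N=\alpha$ on $V_{\mathbb C}$. Lemma 4 with $Z=V_{\mathbb C}$ shows that $K(\{I=c\})$ is invariant with frequency $\alpha$ for all small $c\in V_{\mathbb C}$.

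The disjoint union of these sets is the analytic variety $K(I^{-1}(V_{\mathbb C}))$. It is defined by $d-\dim V$ equations, and the fibres of $I$ have dimension $d$. So its dimension is $d+\dim V$. ∎

If $\dim V=d-1$, the lemma applies with $Z=\mathbb C^d$. Since $K$ and $\lambda(c)$ are real, a full real neighbourhood of $0$ is then foliated by invariant tori with frequencies in $\mathbb R\alpha$. This is Rüssmann's theorem, recovered in [1] as Theorem 1.3.

## 5. Proof of Theorem 2(b)

In this section, constants are independent of the scale $\eta\to0$ and of $k$.

**Preparation.** Since $V=0$, there is $p\ge1$ such that the Taylor coefficients of $\nabla N$ of order at most $p$ span $\mathbb R^d$. By compactness, there is $\beta>0$ such that every unit vector $\xi\in\mathbb R^d$ admits an integer $0\le m\le p$ and a unit vector $v\in\mathbb R^d$ with
$$|\partial_v^m(\xi\cdot\nabla N)(0)|\ge2\beta. \tag{11}$$
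Put $q=7(p+1)^2$, $\tau=pd$ and $\kappa=\eta^{p+1}$.

Put $H$ in Birkhoff normal form through degree $2q+1$. This is a real analytic symplectic change of variables tangent to the identity, so it does not affect density. With $N_q$ the truncation of $N$ at degree $q$, we then have
$$H_\eta=h(I)+P,\qquad h(I)=\eta^{-1}N_q(\eta I),\qquad|P|_4=O(\eta^q).$$

**The algebra.** Let
$$Y=\{(c,\omega)\in[0,1]^d\times\mathbb R^d:|\omega-\alpha|\le1\},\qquad\Pi=\{(c,\omega)\in Y:\omega\in DC(\kappa,\tau)\}.$$
The set $\Pi$ is nonempty for small $\eta$, since $\tau>d-1$. Give $C^p(Y)$ the algebra norm $\sum_{|n|\le p}\sup|\partial^nf|/n!$. Let $\mathcal A$ be its quotient by the closed ideal of functions vanishing on $\Pi$. Then $\|c_j\|\le2$.

Fix a smooth function $\varphi$ on $\mathbb R$ with $\varphi(t)=1/t$ for $|t|\ge1$. On $\Pi$,
$$(k\cdot\omega)^{-1}=s^{-1}\varphi(k\cdot\omega/s),\qquad s=\kappa|k|^{-\tau}.$$
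The right side has norm at most $Cs^{-p-1}|k|^p$. So (2) holds with $\nu=(p+1)\tau+p$ and $\Gamma=C\eta^{-(p+1)^2}$.

**The tori.** Take $F=H_\eta+(\omega-\nabla h(c))\cdot I$. Then $|F|_4$ is bounded and $T(F-\omega\cdot I)=TP$. By the choice of $q$, we have $\Gamma^6\varepsilon\to0$ and $\Gamma^3\varepsilon=O(\eta^{p+1})$. So Proposition 3 applies.

By the definition of the quotient norm, $\Lambda$ and each coefficient of $\Phi-\mathrm{id}$ extend to $C^p(Y)$ with at most twice their norm. Replace $\Lambda$, and the $(x,y)$-components of $\Phi$ on $\mathbb R^{2d}$, by their real parts. This changes nothing over $\Pi$.

By the contraction principle, the equation $\omega=\nabla h(c)-\Lambda(c,\omega)$ has a unique solution $\omega=\Omega(c)$ for each $c\in[0,1]^d$. It is $C^p$ by the implicit function theorem. Differentiating the equation shows that $\Omega$ is bounded in $C^p$, and then that
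$$\|\Omega-\nabla h\|_{C^p}=O(\eta^{p+1}). \tag{12}$$

Call $c\in(0,1)^d$ *good* if $\Omega(c)\in DC(\kappa,\tau)$. For good $c$, the parameter $(c,\Omega(c))$ lies in $\Pi$, and there $F+\Lambda\cdot I=H_\eta$. So $\Phi_{c,\Omega(c)}(\{I=c\}\cap\mathbb R^{2d})$ is a real KAM torus of $H_\eta$.

**Most $c$ are good.** We use the classical argument of Pyartli and Rüssmann (see [13]). If a real function on an interval satisfies $|f^{(m)}|\ge a>0$ with $m\ge1$, then
$$\operatorname{Leb}\{|f|<t\}\le C_m(t/a)^{1/m}. \tag{13}$$
Indeed, if this set has measure greater than $ms$, it contains $m+1$ points at mutual distances at least $s$. The $m$-th divided difference of $f$ at these points has modulus at least $a/m!$ and at most $(m+1)t/s^m$.

Fix $k\ne0$, put $\xi=k/|k|$, and take $m,v$ from (11). Since $\nabla h(c)=\nabla N_q(\eta c)$, estimate (12) gives
$$|\partial_v^m(\xi\cdot\Omega)|\ge\eta^m(2\beta-O(\eta))\ge\beta\eta^p$$
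on the whole cube. The Diophantine inequality for $k$ fails exactly where $|\xi\cdot\Omega|<\eta^{p+1}|k|^{-\tau-1}$. For small $\eta$, this set is empty if $m=0$. Otherwise, (13) along lines parallel to $v$ bounds its measure by $C(\eta|k|^{-\tau-1})^{1/p}$. Since $(\tau+1)/p>d$, the sum over $k$ converges. So the $c$ that are not good have measure $O(\eta^{1/p})$.

**Density.** Let $W=\{(x,y)\in\mathbb R^{2d}:I_j<1\text{ for all }j\}$. The map $I$ sends Lebesgue measure on $W$ to a constant multiple of Lebesgue measure on the cube. So $I(x,y)$ is good outside a subset of $W$ of measure $O(\eta^{1/p})$.

The map
$$(x,y)\longmapsto\Phi_{c,\Omega(c)}(x,y)\big|_{c=I(x,y)}$$
differs from the identity by $O(\eta)$ on $W$, both uniformly and in Lipschitz norm. It therefore changes measures by a factor $1+O(\eta)$, and its image lies within $O(\eta)$ of $W$. Hence the real KAM tori of $H_\eta$ cover all of $W$ except a set of measure $O(\eta^{1/p})$.

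Undoing the dilation, the real KAM tori of $H$ cover a proportion $1-O(\eta^{1/p})$ of $\sqrt\eta\,W$. The ball of radius $\sqrt\eta$ occupies a fixed fraction of this set, so the tori have density one at $0$. ∎
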